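\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tsp}{\mathtt{TSP}}
\newcommand{\comb}{\mathtt{Comb}}
\newcommand{\hk}{\mathtt{HK}}
\newcommand{\cut}{\mathtt{Cut}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\YYY}{\mathcal{Y}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\La}{\mathsf{L}}

\title{Unrestricted combs and bounded-coefficient cuts\\ for typical Euclidean TSP instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

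\begin{document}
\maketitle

\begin{abstract}
We prove that the Held--Karp relaxation strengthened by all comb inequalities, with no limit on their size, has an integrality gap of at least $1+\ep$ on $n$ random points in $[0,1]^d$, for every $d\ge2$. Branch-and-cut with these inequalities needs $e^{\Omega(n)}$ nodes, which is optimal up to the constant in the exponent. Both results persist if we add every valid inequality with bounded integer coefficients and then apply a bounded number of rounds of split cuts and of the Lasserre hierarchy.
\end{abstract}

\section{Introduction}
Worst-case theory and computation give different pictures of the Euclidean Traveling Salesman Problem. The problem is NP-hard \cite{Pap}, it has approximation schemes \cite{Arora,Mit}, and in $\R^d$ it can be solved in time $2^{O(n^{1-1/d})}$ \cite{dB}. The large instances that have actually been solved, however, were solved by branch-and-cut \cite{ABCC}, which has no comparable guarantee.

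It is not known whether random instances can be solved exactly in polynomial time. The work of Frieze and Pegden \cite{FP} and of Pegden and Sevekari \cite{PS} concerns a more concrete form of this problem.

\begin{question}
Which cutting planes, if any, allow branch-and-cut to solve the Euclidean TSP on $n$ random points with a search tree of subexponential size?
\end{question}

Throughout, $d\ge2$ is fixed and $\XXX_n$ consists of the first $n$ terms of a sequence of independent uniform points in $[0,1]^d$. We write $\tsp(X)$ for the length of a shortest tour through $X$.

\subsection{Branch-and-cut for the Euclidean TSP}
A branch-and-bound algorithm splits the set of tours recursively by imposing restrictions. It discards a subproblem once a lower bound for it reaches the length of a known tour. Branch-and-cut takes its lower bounds from a linear program that is tightened during the search.

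Identify a tour with its incidence vector in $\R^E$, where $E$ is the edge set of the complete graph on the points. Let $x(\delta(S))$ be the total weight of the edges with exactly one end in $S$. The \emph{Held--Karp bound} $\hk(X)$ is the minimum length of a vector $x\in[0,1]^E$ with
\[
x(\delta(\{v\}))=2\quad(v\in X),\qquad x(\delta(S))\ge2\quad(\emptyset\ne S\subsetneq X).
\]
The best-known further cutting planes are the following \cite{GP}.

\begin{definition}[Comb inequality]
Let $t\ge3$ be odd, and let $T_1,\dots,T_t$ be disjoint sets of points, each meeting both a set $H$ and its complement. The associated \emph{comb inequality} is
\[
x(\delta(H))+\sum_{i=1}^t x(\delta(T_i))\ge 3t+1 .
\]
Its \emph{size} is $|H\cup T_1\cup\dots\cup T_t|$. We write $\comb(X)$ for the value of the Held--Karp program with all comb inequalities added.
\end{definition}

Frieze and Pegden \cite{FP} proved that branch-and-bound with the bound $\hk$ takes time $e^{\Omega(n/\log^6n)}$ on $\XXX_n$ with high probability (w.h.p.). Pegden and Sevekari \cite{PS} allowed combs of size at most $c$. They obtained $e^{\Omega(n/\log^5 n)}$ for fixed $c$, and $e^{\Omega(\sqrt n)}$ for $c=O(\log n/\log\log n)$. We know of no later improvement. We remove both the restriction on the size and the loss in the exponent.

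\begin{theorem}\label{t:comb}
W.h.p., every branch-and-bound tree for $\XXX_n$ that branches on edges and uses $\comb$ as its lower bound has $e^{\Omega(n)}$ leaves, whatever the branching rule and tour heuristic. Conversely, w.h.p.\ there is such a tree with $e^{O(n)}$ nodes.
\end{theorem}

Finet and Drouin-Touchette \cite{FD} recently showed that separating comb inequalities is NP-hard. Theorem \ref{t:comb} says that even a free separation oracle would leave an exponential search.

Our proof uses only one property of combs, namely that their coefficients are small integers. This suggests the following definition.

\begin{definition}
Let $K\ge1$ be an integer. A \emph{$K$-cut} is an inequality $h(x)=a\cdot x-b\ge0$ that holds for every tour, with $a\in\{-K,\dots,K\}^E$ and $b\in\Z$. A \emph{$K$-restriction} is a constraint $h(x)\le t$ or $h(x)\ge t$, where $h\ge0$ is a $K$-cut and $t\in\{0,\dots,K\}$.
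\end{definition}

There is no bound on $b$ or on the number of edges involved. The Held--Karp constraints are $1$-cuts, combs are $3$-cuts, and clique-tree inequalities \cite{GPu} are $4$-cuts. The local cuts of \cite{ABCC} on $k$ shrunken nodes are implied by $K$-cuts with $K$ depending only on $k$. Including or excluding an edge is a $1$-restriction. Both sides of the branching rule ``$x(\delta(S))\le2$ or $x(\delta(S))\ge4$'', which is also used in practice \cite{ABCC}, are $2$-restrictions.

We also allow two general strengthening operations on a convex set $P\subseteq[0,1]^E$. The \emph{split closure} \cite{CKS} is
\[
\Sp(P)=\bigcap_{\pi\in\Z^E,\ \pi_0\in\Z}\operatorname{conv}\{x\in P:\ \pi\cdot x\le\pi_0\ \text{ or }\ \pi\cdot x\ge\pi_0+1\}.
\]
It satisfies all Chv\'atal--Gomory cuts for $P$, regardless of their coefficients. For the Held--Karp polytope these include the domino-parity inequalities \cite{Let}.

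The level-$r$ \emph{Lasserre relaxation} $\La_r(P)$ \cite{Las} consists of the vectors $(\tilde\E[x_e])_{e\in E}$, where $\tilde\E$ is a linear functional on polynomials of degree at most $2r+2$ with these properties:
\begin{itemize}
\item $\tilde\E[1]=1$, and $\tilde\E$ vanishes on multiples of each $x_e^2-x_e$;
\item $\tilde\E[q^2]\ge0$ whenever $\deg q\le r+1$;
\item $\tilde\E[gq^2]\ge0$ whenever $\deg q\le r$ and $g$ is affine and nonnegative on $P$.
\end{itemize}
It is at least as strong as the corresponding Sherali--Adams and Lov\'asz--Schrijver relaxations \cite{Lau}. Neither operation removes a $0/1$ point from $P$.

\begin{definition}
Let $\BBB$ be a set of $K$-restrictions and let $r\ge0$. Start with the polytope defined by $\BBB$ and all $K$-cuts, and apply the operation $P\mapsto\La_r(\Sp(P))$ a total of $r$ times. Let $\cut_{K,r}(X\mid\BBB)$ be the infimum of the length over the resulting set, or $+\infty$ if it is empty. We omit $\BBB$ when $\BBB=\emptyset$.
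\end{definition}

\begin{theorem}\label{t:general}
For fixed $K$ and $r$, w.h.p.\ every branch-and-bound tree for $\XXX_n$ that branches on $K$-restrictions and uses $\cut_{K,r}$ as its lower bound has $e^{\Omega(n)}$ leaves. If $K$ and $r$ grow with $n$ and $K+r^3=o((\log n)^{1/5})$, then w.h.p.\ every such tree has at least $\exp(n^{1-o(1)})$ leaves.
\end{theorem}

Section \ref{s:bnb} proves a more precise statement, which also covers trees that only certify approximate optimality.

These results do not decide whether some other algorithm solves random instances in polynomial time. They also do not cover branching on arbitrary hyperplanes, for which worst-case lower bounds are known \cite{DDM}, or cuts that have both large coefficients and large rank.

\subsection{Probabilistic analysis of the relaxations}
Beardwood, Halton and Hammersley \cite{BHH} proved that
\[
\tsp(\XXX_n)\sim\beta^d_\tsp\, n^{(d-1)/d}\qquad\text{almost surely (a.s.)}
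\]
for a constant $\beta^d_\tsp>0$. Goemans and Bertsimas \cite{GB} obtained the analogous law for $\hk$ and asked whether the two constants agree. Frieze and Pegden \cite{FP} showed that they do not. Pegden and Sevekari \cite{PS} extended the separation to combs of size at most $c$. The gap they obtain tends to zero as $c$ grows, so it gives no information about $\comb$.

\begin{definition}
Let $\gamma^d_{K,r}$ be the least $\gamma$ such that $\limsup_n n^{-(d-1)/d}\,\cut_{K,r}(\XXX_n)\le\gamma$ a.s. Define $\gamma^d_\comb$ in the same way from $\comb$.
\end{definition}

\begin{theorem}\label{t:gap}
For every $d\ge2$ there is a constant $C$ such that, for all $K\ge1$ and $r\ge0$,
\[
\beta^d_\tsp-CK^{-1/4}\ \le\ \gamma^d_{K,r}\ \le\ \Bigl(1-e^{-C(K+r^3)^5}\Bigr)\beta^d_\tsp .
\]
In particular, $\gamma^d_\comb\le\gamma^d_{3,0}<\beta^d_\tsp$.
\end{theorem}

The left inequality shows that a bound on the coefficients is necessary for a gap. Theorem \ref{t:gap} is proved in Section \ref{s:sep}, with the geometric and probabilistic details placed in the appendices.

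\subsection{Notation}
We write $\ell_e$ for the length of an edge and $\ell(x)=\sum_e\ell_ex_e$. For $y\in[0,1]^M$ put $|y|=\sum_jy_j$. A \emph{literal} of the variable $y_j$ is one of the functions $y_j$ and $1-y_j$. The constants $C,C_0,C_1$ and all implied constants below depend only on $d$, and $C$ may change from line to line.

We use Few's bound \cite{Few}: any $m$ points in a cube of side $a$ have a tour of length at most $C_0am^{(d-1)/d}$, which can be constructed efficiently.

\section{Separating the strengthened relaxations from TSP}\label{s:sep}
The method of \cite{FP,PS} is to find linearly many isolated copies of one configuration, and in each copy to replace part of an optimal tour by a shorter fractional solution. (Larger hard configurations are planted in a similar way in \cite{FP2}.) We keep this method, but we use a different gadget and never examine the structure of a violated comb. There are four steps.

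\begin{enumerate}
\item We construct a graph with a cube of spanning subgraphs. Half of them are within eight edges of a Hamiltonian path, but the Hamiltonian ones all lie on one side of the center of the cube.
\item We draw the graph so that an optimal tour must follow it, and so that the center is shorter than every Hamiltonian path of the graph.
\item We show that every $K$-cut holds on a large ball about the center. A cut that depends on few coordinates cannot tell the Hamiltonian vertices from the whole cube. A cut that depends on many has so much slack near the center that eight edges cannot account for it.
\item We show that each application of $\Sp$ or $\La_r$ shrinks this ball only slightly.
\end{enumerate}

Cubes of $2$-factors, and rank bounds obtained by moving from the center of a cube, go back to Chv\'atal, Cook and Hartmann \cite{CCH}; see also \cite{CD,CL}. Objectives that small integer vectors approximate badly were used for rank bounds by Rothvo\ss{} and Sanit\`a \cite{RS}. Bounding tour lengths by disjoint disks is the control-zone method of J\"unger and Pulleyblank \cite{JP}.

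From now on, fix $K$ and $r$ and put
\[
w=144(K+r^3),\qquad M=2w+1 .
\]

\subsection{The gadget and its half-integral solution}
Let $\alpha_0$ be the perfect matching of $\Z_{20M}$ formed by the pairs $\{2i,2i+1\}$. Obtain $\alpha$ from $\alpha_0$ by replacing $\{0,1\},\{2,3\}$ with $\{0,3\},\{1,2\}$. Write $\alpha+\theta$ for the translate of $\alpha$ by $\theta$.

\begin{definition}
The graph $G$ has $M$ disjoint cycles, called \emph{rings}. Ring $j$ has vertices $u^j_i,v^j_i$ for $i\in\Z_{20M}$, in the cyclic order $v^j_0,u^j_0,v^j_1,u^j_1,\dots$. A \emph{link} is a path with at least one interior vertex, whose interior vertices have degree two. We join by a link
\begin{itemize}
\item $v^j_i$ to $u^{j+1}_i$, for all $i$ and all $j<M$;
\item $u^1_i$ to $u^1_{i'}$, for each $\{i,i'\}\in\alpha$ (\emph{inner} links);
\item $v^M_i$ to $v^M_{i'}$, for each $\{i,i'\}\in\alpha+w+2$ (\emph{outer} links).
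\end{itemize}
Finally, we cut the outer link of the pair $\{4,5\}+w+2$ into two links, which end at new vertices $s$ and $s'$ of degree one. The number of vertices on each link is chosen in Appendix \ref{a:draw} and plays no role here.
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.1,yscale=.55]
\foreach \i in {0,...,7}{
 \draw (\i-.5,1)--(\i,0)--(\i+.5,1);
 \draw[line width=1.6pt] (\i+.5,1)--(\i+.5,2);
 \draw (\i,3)--(\i+.5,2)--(\i+1,3);
 \draw[line width=1.6pt] (\i,3)--(\i,3.7);
 \node[below right] at (\i,0.2) {\scriptsize $u^1_{\i}$};
}
\foreach \a/\b/\h in {0/3/1.7,1/2/1,4/5/1,6/7/1}
 \draw[line width=1.6pt] (\a,0)--(\a,-\h)--(\b,-\h)--(\b,0);
\end{tikzpicture}
\caption{Part of the first two rings of $G$, unrolled, with the inner links below them. The half-integral solution puts weight $1$ on links (bold) and weight $\frac12$ on ring edges.}
\end{figure}

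Ring $j$ has two perfect matchings, $\{u^j_iv^j_i\}_i$ and $\{u^j_iv^j_{i+1}\}_i$. For $y\in[0,1]^M$, let $\Phi(y)$ be the vector with weight $1-y_j$ on the first of these, weight $y_j$ on the second, and weight $1$ on all link edges. Our half-integral solution is $\Phi(\frac12,\dots,\frac12)$.

\begin{lemma}\label{l:gadget}
\begin{enumerate}
\item[(a)] The Hamiltonian $s$--$s'$ paths of $G$ are exactly the $\Phi(y)$ with $y\in\{0,1\}^M$ and $|y|\in\{w+1,w+3\}$.
\item[(b)] If $y\in\{0,1\}^M$ and $|y|$ is odd, then $\Phi(y)$ differs in at most eight edges from a Hamiltonian $s$--$s'$ path of the complete graph on $V(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A Hamiltonian $s$--$s'$ path contains every link edge. It therefore contains a perfect matching of each ring, so it equals $\Phi(y)$ for some $y\in\{0,1\}^M$.

For any such $y$, the rings and the links between them form disjoint paths from $u^1_i$ to $v^M_{i+|y|}$, one for each $i$. These paths are paired by $\alpha$ at their inner ends and by $\alpha+\theta$ at their outer ends, where $\theta=w+2-|y|$. Hence $\Phi(y)$ consists of an $s$--$s'$ path and $c-1$ cycles, where $c$ is the number of cycles in the multigraph $\alpha\cup(\alpha+\theta)$.

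For $\theta=1$ this multigraph is the single cycle $0,3,2,1,4,5,6,\dots$, and the case $\theta=-1$ is a translate of it. For every other odd $\theta$ in our range, both matchings contain $\{1,2\}$. For even $\theta$, each contains all but two pairs of $\alpha_0$, so again they share a pair. A shared pair forces $c>1$, which proves (a).

If $|y|$ is odd then so is $\theta$, and $\alpha_0\cup(\alpha_0+\theta)$ is a single cycle. Passing to $\alpha\cup(\alpha+\theta)$ takes two exchanges of two edges, and each exchange adds at most one cycle. So $c\le3$. Each cycle of $\Phi(y)$ can be spliced into the path by deleting two edges and adding two, which proves (b).
\end{proof}

Let $\Omega=\{y\in\{0,1\}^M:|y|=w+1\}$. Since $M=2w+1$,
\begin{equation}\label{e:extend}
\text{every $0/1$ assignment to at most $w$ coordinates extends to an element of $\Omega$.}
\end{equation}

\subsection{Placing the gadget in an optimal tour}
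Following \cite{FP}, call $Z'\subsetneq Y$ a \emph{$(\xi,D)$-copy} of $Z$ if it arises from a translate of $Z$ by moving each point at most $\xi$, and it is at distance more than $D$ from $Y\setminus Z'$. We regard $\R^2$ as a subspace of $\R^d$, so all dimensions are treated together.

\begin{lemma}\label{l:array}
There are a set $Z^*\subset\R^2$ and numbers $D,\xi,\eta,\ell_0$ with
\[
|Z^*|\le CM^4,\qquad \operatorname{diam}Z^*\le D\le CM^2,\qquad M^{-C}\le\xi,\eta\le\tfrac1{10},
\]
such that the points of $Z^*$ are at least $\frac12$ apart and the following holds. Let $Y\subset\R^d$ be finite, and let $\tau$ be an optimal tour of $Y$. Every $(\xi,3D)$-copy of $Z^*$ in $Y$ contains a set that can be identified with $V(G)$ so that
\begin{enumerate}
\item[(a)] $\tau$ contains a Hamiltonian $s$--$s'$ path of $G$, and
\item[(b)] $\ell(\Phi(y))$ is within $\eta/16$ of $\ell_0+\eta|y|$ for all $y\in[0,1]^M$.
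\end{enumerate}
\end{lemma}

The proof is in Appendices \ref{a:draw} and \ref{a:tour}. Rescale the random points by setting $\YYY_n=10Dn^{1/d}\XXX_n$. By Few's bound, $\tsp(\YYY_n)\le10C_0Dn$. The next lemma is proved in Appendix \ref{a:prob}.

\begin{lemma}\label{l:many}
There is a constant $C_1$ such that the following holds with $p=e^{-C_1M^5}$. If $n\ge1/p$, then with probability at least $1-e^{-pn}$ the set $\YYY_n$ contains at least $pn$ disjoint $(\xi,3D)$-copies of $Z^*$.
\end{lemma}

Assume that this event occurs, and fix an optimal tour $\tau$. Lemma \ref{l:array} gives $m\ge pn$ disjoint copies $V_1,\dots,V_m$ of $V(G)$, which we call \emph{blocks}. For $y=(y^1,\dots,y^m)\in([0,1]^M)^m$, let $\Psi(y)\in\R^E$ be obtained from $\tau$ by replacing its path through each $V_i$ with $\Phi(y^i)$. Each coordinate of $\Psi$ is $0$, $1$ or a literal. If $y\in\Omega^m$, then $\Psi(y)$ is a tour.

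\subsection{Lemmas for cuts and restrictions}
The following definition lets us treat the root of a search tree and its leaves together.

\begin{definition}
Let $F\subseteq[m]$. A nonempty set $A\subseteq\Omega^m$ is \emph{$F$-rich} if its elements agree on all blocks outside $F$, and every $0/1$ assignment to at most $w$ variables from the blocks in $F$ extends to an element of $A$.
\end{definition}

By \eqref{e:extend}, $\Omega^m$ is $[m]$-rich. Given an $F$-rich set $A$, freeze the blocks outside $F$ at their common values, and regard $\Psi$ as a map on the cube $[0,1]^{F\times[M]}$. Let $B(R)$ be the set of points of this cube within Euclidean distance $R$ of its center.

\begin{lemma}\label{l:ball}
Let $A$ be $F$-rich. Every $K$-restriction that holds on $\Psi(A)$ holds on $\Psi(B(\sqrt w/4))$. In particular, this is true of every $K$-cut.
\end{lemma}
\begin{proof}
Let the restriction be $h\le t$ or $h\ge t$, where $h(x)=a\cdot x-b$. Suppose first that $h\circ\Psi$ depends on at most $w$ variables. By richness, it takes the same set of values on $A$ as on the vertices of the cube. The restriction therefore holds on the whole cube.

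Now suppose that $h\circ\Psi$ depends on more than $w$ variables. We will show that $h\circ\Psi>K$ at some point of $A$ and at every point of $B(\sqrt w/4)$. The first fact forces the restriction to be of the form $h\ge t$, and the second then proves the lemma.

For $i\in F$, let $a^i$ be the part of $a$ on the edges inside $V_i$. Let $\mu_i$ be its minimum over all Hamiltonian $s$--$s'$ paths of the \emph{complete} graph on $V_i$, and put $f_i(y^i)=a^i\cdot\Phi(y^i)-\mu_i$. Then
\[
h(\Psi(y))=h_0+\sum_{i\in F}f_i(y^i).
\]
Here $h_0\ge0$, because $h_0$ is the value of $h$ at the tour that uses a minimizing path in every block of $F$. By Lemma \ref{l:gadget}, we have $f_i\ge0$ on $\Omega$, and $f_i\ge-8K$ at every vertex of odd weight.

Since $f_i$ is affine with integer coefficients, we can write
\[
f_i=\min f_i+\sum_{j\in J_i}c_j\lambda_j .
\]
The minimum is over $[0,1]^M$, the set $J_i$ indexes the variables on which $f_i$ depends, the $c_j$ are positive integers, and the $\lambda_j$ are literals. Put $\Lambda_i=\sum_{j\in J_i}\lambda_j$.

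Call the block \emph{narrow} if $|J_i|\le w$. In that case \eqref{e:extend} shows that $\min f_i$ is attained on $\Omega$, and so
\begin{equation}\label{e:narrow}
f_i\ge\Lambda_i\ge0 .
\end{equation}
Otherwise call it \emph{wide}, and let $c\ge1$ be the least $c_j$. Take a vertex minimizing $f_i$, and flip a variable whose coefficient is $c$. One of these two vertices has odd weight, so $\min f_i\ge-8K-c$. Hence
\begin{equation}\label{e:wide}
f_i\ge c(\Lambda_i-1)-8K\ge\Lambda_i-8K-1\qquad\text{whenever }\Lambda_i\ge1 .
\end{equation}

Choose $w$ of the literals $\lambda_j$, all from one wide block if there is such a block, and arbitrarily otherwise. Suppose that, at a point $y$, every $f_i$ is nonnegative and the chosen literals sum to at least $w/4$. Then \eqref{e:narrow} and \eqref{e:wide} give
\[
h(\Psi(y))\ge w/4-8K-1>K .
\]
By richness, some point of $A$ makes all the chosen literals equal to $1$, and it satisfies both conditions. At a point of $B(\sqrt w/4)$, any $w$ literals of distinct variables sum to at least $w/2-\sqrt w\cdot\sqrt w/4=w/4$, by Cauchy--Schwarz. With \eqref{e:narrow} and \eqref{e:wide}, this also makes every $f_i$ nonnegative there. So both conditions hold throughout the ball.
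\end{proof}

\subsection{Split cuts and the Lasserre hierarchy}

\begin{lemma}\label{l:rounds}
Let $P\subseteq[0,1]^E$ be convex and let $R\ge0$.
\begin{enumerate}
\item[(a)] If $\Psi(B(R+1))\subseteq P$, then $\Psi(B(R))\subseteq\Sp(P)$.
\item[(b)] If $\Psi(B(R+2\sqrt r))\subseteq P$, then $\Psi(B(R))\subseteq\La_r(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in B(R)$, and index its coordinates by $j$.

(a) Fix $\pi$ and $\pi_0$. The affine function $f=\pi\cdot\Psi$ has integer coefficients $f_j$ and an integer constant term. We may assume that $\pi_0<f(y)<\pi_0+1$. It suffices to write $y$ as a convex combination of points of $B(R+1)$ at which $f\notin(\pi_0,\pi_0+1)$. Put
\[
J=\{j:f_j\ne0\},\qquad \nu_j=\min(y_j,1-y_j),\qquad \nu=\sum_{j\in J}\nu_j .
\]
If $\nu\ge1$, let $\zeta_j=\operatorname{sign}(f_j)\nu_j/\nu$. The points $y\pm\zeta$ lie in the cube, and $\|\zeta\|_2\le\|\zeta\|_1=1$. Moreover $f(y+\zeta)\ge f(y)+1$ and $f(y-\zeta)\le f(y)-1$, so these two points will do.

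If $\nu<1$, use the points obtained from $y$ by replacing the coordinates in $J$ with zeros and ones in all possible ways. At these points $f$ is an integer. Their squared distance from the center exceeds that of $y$ by $\sum_{j\in J}\nu_j(1-\nu_j)<1$.

(b) Let $Y$ have independent $0/1$ coordinates with means $y_j$, and define $\tilde\E[q]=\E[q(\Psi(Y))]$. This is a true expectation over $0/1$ vectors, with mean $\Psi(y)$. So only the condition $\tilde\E[gq^2]\ge0$ needs proof.

Put $Q=q(\Psi(Y))$ and write $\|Q\|^2=\E Q^2$. We may assume that $\|Q\|=1$. Since $g\circ\Psi$ is affine,
\[
\tilde\E[gq^2]=g(\Psi(y')),\qquad\text{where } y'=\E[Q^2Y].
\]
The point $y'$ lies in the cube, so it is enough to show that $\|y'-y\|_2\le2\sqrt r$.

Expand $Q$ in the mutually orthogonal products $\prod_{j\in S}(Y_j-y_j)$ with $|S|\le r$. Let $Q_j$ be the sum of the terms with $j\in S$. Then $\sum_j\|Q_j\|^2\le r$. Also $Q-Q_j$ is independent of $Y_j$ and has norm at most $1$. Therefore
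\[
|y'_j-y_j|=\Bigl|\E\bigl[(Q^2-(Q-Q_j)^2)(Y_j-y_j)\bigr]\Bigr|\le\|Q_j\|\,\|2Q-Q_j\|\le2\|Q_j\| .
\]
Squaring and summing over $j$ completes the proof.
\end{proof}

\begin{proposition}\label{p:save}
Let $A$ be $F$-rich with $|F|\ge m/2$, and let $\BBB$ be a set of $K$-restrictions that hold on $\Psi(A)$. Then
\[
\cut_{K,r}(\YYY_n\mid\BBB)\le\tsp(\YYY_n)-\frac{\eta m}8\le\Bigl(1-\frac{\eta p}{80C_0D}\Bigr)\tsp(\YYY_n).
\]
\end{proposition}
\begin{proof}
We have $\sqrt w/4\ge3r^{3/2}\ge r(1+2\sqrt r)$. By Lemmas \ref{l:ball} and \ref{l:rounds}, the image $x^*$ of the center of the cube therefore survives all $r$ rounds.

In each block, $\tau$ uses a path $\Phi(y)$ with $|y|\ge w+1$, by Lemmas \ref{l:array}(a) and \ref{l:gadget}(a). The vector $x^*$ has $|y|=w+1$ in a frozen block and $|y|=w+\frac12$ in a block of $F$. By Lemma \ref{l:array}(b),
\[
\ell(x^*)-\ell(\tau)\le m\cdot\frac\eta8-|F|\cdot\frac\eta2\le-\frac{\eta m}8 .
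\]
The last inequality of the proposition follows from $m\ge pn$ and $\tsp(\YYY_n)\le10C_0Dn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
By the Borel--Cantelli lemma, the event of Lemma \ref{l:many} a.s.\ occurs for all large $n$. Apply Proposition \ref{p:save} with $A=\Omega^m$ and $\BBB=\emptyset$. Since $\eta p/(80C_0D)\ge e^{-C(K+r^3)^5}$, this gives the upper bound.

For the lower bound it suffices to take $r=0$. Let $X$ be any $n$ points in $[0,n^{1/d}]^d$. Put $k=\lfloor\sqrt K\rfloor$ and $a_e=\min(\lfloor k\ell_e\rfloor,k^2)$, and let $\tau'$ be a tour minimizing $a$. Then $a\cdot x\ge a\cdot\tau'$ is a $K$-cut. With $b=a\cdot\tau'/k$, we get
\[
b\le\cut_{K,0}(X)\le\tsp(X)\le C_0n .
\]
Call an edge \emph{long} if its length is at least $k$. The tour $\tau'$ has at most $C_0n/k$ long edges, and its other edges have total length at most $b+n/k$. If there are long edges, replace them with a closed walk through their endpoints. By Few's bound, this walk can be taken to have length $O(nk^{-(d-1)/d})=O(nk^{-1/2})$. The resulting multigraph is connected, and doubling some edges of the walk makes it Eulerian. Shortcutting gives $\tsp(X)\le\cut_{K,0}(X)+O(nK^{-1/4})$, and rescaling finishes the proof.
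\end{proof}

\section{Branch and Bound Algorithms}\label{s:bnb}
Each node $v$ of a branch-and-bound tree carries a set $\BBB_v$ of restrictions, which is empty at the root. Every tour that satisfies $\BBB_v$ must satisfy the restrictions of some child of $v$, unless $v$ is a leaf. The algorithm stops when the lower bound at every leaf is at least the length of the best tour found. We use only two consequences of this:
\begin{enumerate}
\item every tour satisfies $\BBB_v$ for some leaf $v$;
\item the lower bound at every leaf is at least $\tsp(\XXX_n)$.
\end{enumerate}
A linear program built from $\BBB_v$, from $K$-cuts, and from split cuts of rank at most $r$ over these has value at most $\cut_{K,r}(\XXX_n\mid\BBB_v)$. So our bounds apply to branch-and-cut however these cuts are selected.

\begin{theorem}[Theorem \ref{t:general}, precise form]\label{t:precise}
For every $d\ge2$ there is a constant $C$ with the following property. Let $K\ge1$, $r\ge0$, $\ep=e^{-C(K+r^3)^5}$ and $n\ge1/\ep$. With probability at least $1-e^{-\ep n}$, whenever $\BBB_1,\dots,\BBB_N$ are sets of $K$-restrictions such that $N\le e^{\ep n}$ and every tour satisfies some $\BBB_v$, we have
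\[
\min_v\ \cut_{K,r}(\XXX_n\mid\BBB_v)\le(1-\ep)\,\tsp(\XXX_n).
\]
\end{theorem}

As in \cite{FP,PS}, we count the tours of a special family that a single leaf can contain. Our family is $\Psi(\Omega^m)$. Its tours differ only inside blocks of bounded size when $K$ and $r$ are fixed, and this is why no logarithmic factor is lost. The next lemma is a density-increment argument of a standard kind; compare \cite{GLMWZ}.

\begin{lemma}\label{l:rich}
Let $A\subseteq\Omega^m$ have size at least $|\Omega|^m/N$, where $\log N\le m/(2w2^{Mw})$. Then $A$ has an $F$-rich subset for some $F$ with $|F|\ge m/2$.
\end{lemma}
\begin{proof}
We maintain a set $F$ and a subset $A'\subseteq A$ whose elements agree outside $F$. Initially $F=[m]$ and $A'=A$. Call $|A'|/|\Omega|^{|F|}$ the \emph{density}. It starts at $1/N$ or more and never exceeds $1$.

Suppose that $A'$ is not $F$-rich, so that it misses some assignment to at most $w$ variables. Let $J\subseteq F$ be the set of blocks containing these variables. By \eqref{e:extend}, the projection of $A'$ to $\Omega^J$ is not onto. Keep only the elements of $A'$ that have the most frequent projection, and remove $J$ from $F$. The density is multiplied by at least
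\[
\frac{|\Omega|^{|J|}}{|\Omega|^{|J|}-1}\ge\exp(2^{-Mw}).
\]
The process therefore stops after at most $2^{Mw}\log N$ steps, and each step removes at most $w$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:precise}]
Choose $C$ so large that, for all $K$ and $r$,
\[
\ep\le\min\Bigl\{\frac{p}{2w2^{Mw}},\ \frac{\eta p}{80C_0D}\Bigr\}.
\]
Assume the event of Lemma \ref{l:many}. For some $v$, the set $A$ of those $y\in\Omega^m$ for which $\Psi(y)$ satisfies $\BBB_v$ has size at least $|\Omega|^m/N$. Since $m\ge pn$, Lemma \ref{l:rich} gives an $F$-rich subset of $A$ with $|F|\ge m/2$. Now apply Proposition \ref{p:save} and rescale.
\end{proof}

Theorem \ref{t:general} follows, because $\ep$ is constant in its first case and $\ep=n^{-o(1)}$ in its second.

\begin{proof}[Proof of Theorem \ref{t:comb}]
The lower bound is the case $K=3$, $r=0$ of Theorem \ref{t:precise}.

For the upper bound, scale the points to $[0,n^{1/d}]^d$ and start with a tour of length at most $C_0n$. Let the nodes of the tree be paths starting at the first point, with the edges of the path forced into the tour. The children of a node extend its path by one edge. A Hamiltonian path determines a tour and is a leaf. A path of length at least $C_0n$ is pruned, even by $\hk$.

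Put $I=\int_{\R^d}e^{-\|z\|}\,dz$. Each point has density $1/n$, so $\E\,e^{-\ell(\pi)}\le(I/n)^k$ for any fixed path $\pi$ with $k$ edges. By Markov's inequality, the expected number of paths that start at the first point and have length less than $C_0n$ is at most
\[
\sum_{k<n}n^ke^{C_0n}(I/n)^k=e^{O(n)} .
\]
Each node has fewer than $n$ children. A second use of Markov's inequality shows that w.h.p.\ the tree has $e^{O(n)}$ nodes.
\end{proof}

\appendix
\section{Drawing the Gadget}\label{a:draw}
Put $W=1000(2M+1)$, $L=25\cdot3^dW$ and $D=4WL$.

\begin{lemma}\label{l:draw}
The links of $G$ can be chosen so that $|V(G)|=O(M^2)$ and the vertices are represented by disks in the plane, with radii in $[\frac12,158]$, as follows.
\begin{enumerate}
\item[(a)] The centers lie in $[-W,W]^2$, with $s$ at $(-W,W)$ and $s'$ at $(W,W)$.
\item[(b)] Take the $L^2$ translates of the drawing by $(2Wa,3Wb)$, for integers $0\le a,b<L$, and identify $s'$ in each copy with $s$ in the next copy of its row. In this array, adjacent vertices have externally tangent disks, and any other two disks are at distance at least $\frac12$.
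\end{enumerate}
\end{lemma}
\begin{proof}
Space the $40M$ vertices of ring $j$ equally, in counterclockwise order, on the circle of radius $R_j=1000(M+j)$ about the origin. Rotate the rings so that $v^j_i$ and $u^{j+1}_i$ lie on a common ray. Give the vertices of ring $j$ the radius $R_j\sin(\pi/(40M))$, which lies in $[78,158]$. Consecutive disks of a ring are then tangent, and any other two ring disks are more than $50$ apart.

Next, draw each link as a polygonal arc.
\begin{itemize}
\item A link between two rings is a radial segment.
\item An inner link runs radially inward for distance $300$, follows a chord, and returns radially. For the pair $\{0,3\}$, which encloses $\{1,2\}$, use $600$ in place of $300$.
\item Outer links are drawn in the same way, running outward.
\item Rotate the picture so that the two ring vertices of the cut link are at the top, placed symmetrically about the vertical axis. The two links run radially outward to height $W$, and then horizontally away from each other to $(\pm W,W)$. Name the left end $s$.
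\end{itemize}

Since $M\ge289$, each chord stays within distance $1$ of the circle containing its ends, and each corner has an angle between $80^\circ$ and $100^\circ$. Rays through consecutive vertices of a ring are more than $150$ apart in the region used. A ray through one ring vertex passes more than $75$ from the disks of its two ring neighbors. The circles containing ring vertices or ends of chords are at least $300$ apart.

It follows that segments without a common endpoint are at least $50$ apart. Likewise, a segment is at least $50$ from every ring disk at whose center it does not end. Both statements remain true in the array, because everything except the two links ending at $s$ and $s'$ lies within distance $W-400$ of the origin.

Place a disk of radius $1$ at each corner and at $s$ and $s'$. On each segment, a part of length at least $100$ remains uncovered. Fill it exactly with a chain of equal tangent disks of radius in $[\frac12,1]$. These disks, with the corner disks, are the interior vertices of the links. There are $O(M^2)$ of them.

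Two nonconsecutive disks on one segment are at least $1$ apart. It remains to consider disks of radii $\rho,\rho'\le1$ on two segments that meet at a corner or at a shared end of two copies, neither being the disk at that point. Their centers are at distances at least $1+\rho$ and $1+\rho'$ from it. So the gap between them is at least
\[
(2+\rho+\rho')\sin40^\circ-\rho-\rho'>\tfrac12 .\qedhere
\]
\end{proof}

Let $Z$ be the set of centers in the array, and let $\rho_v$ be the radius at $v\in Z$. Then $|Z|=O(M^4)$. Since $Z$ lies in a $2WL\times3WL$ rectangle, its diameter stays below $D$ when each point is moved by at most $1$.

\section{Optimal Tours through the Array}\label{a:tour}

\begin{lemma}\label{l:follow}
Let $Z'$ be a $(1/|Z|,3D)$-copy of $Z$ in a finite set $Y\subset\R^d$. Every optimal tour $\tau$ of $Y$ contains a Hamiltonian $s$--$s'$ path of at least one of the $L^2$ copies of $G$ in $Z'$.
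\end{lemma}
\begin{proof}
Orient $\tau$, and suppose that it makes $b$ separate passes through $Z'$. We first show that $b\le3^d$; a bound of this kind appears in \cite{FP}. Let $z_1p_1$ and $z_2p_2$ be two edges directed out of $Z'$. Replacing them with $z_1z_2$ and $p_1p_2$ gives another tour. So for a fixed $o\in Z'$,
\[
\|p_1-o\|+\|p_2-o\|\le3D+\|p_1-p_2\| .
\]
If the angle $p_1op_2$ were at most $\pi/3$, then $\|p_1-p_2\|\le\max_i\|p_i-o\|$. This would give $\min_i\|p_i-o\|\le3D$, which is impossible. The unit vectors from $o$ toward the heads of the $b$ outgoing edges are therefore more than $1$ apart, and comparing volumes gives $b\le3^d$.

Let $\Sigma=\sum_{v\in Z}\rho_v$, and let $\ell_{\rm in}$ be the total length of the edges of $\tau$ inside $Z'$. Passing between $Z$ and $Z'$ changes the length of any set of at most $|Z|$ edges by at most $2$.

There is a Hamiltonian path of $Z'$ of length at most $2\Sigma+3WL+2$. It follows a Hamiltonian path of each copy of $G$, takes the rows in alternating directions, and joins consecutive rows by vertical edges of length $3W$. Form a new tour by inserting this path in place of one pass of $\tau$ and shortcutting the other passes. By the optimality of $\tau$ and the triangle inequality,
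\[
\ell_{\rm in}\le2\Sigma+3WL+2+(b+1)D .
\]

Call an edge of $\tau$ inside $Z'$ \emph{bad} if it is not an edge of a copy of $G$, and let $k$ be the number of bad edges. In $Z$, every pair $u,v$ is at distance at least $\rho_u+\rho_v$, with an extra $\frac12$ for a bad edge. Exactly $2b$ edges of $\tau$ have one end in $Z'$. Hence
\[
\ell_{\rm in}\ge2\Sigma-2b\cdot158+k/2-2 .
\]
Together, the two estimates give $k\le10\cdot3^dWL$.

The \emph{core} of a copy of $G$ is its vertex set without $s$ and $s'$. The cores are disjoint. At most $2k+2b<L^2$ of them meet a bad edge or an edge joining $Z'$ to $Y\setminus Z'$. In any other core, every edge of $\tau$ at a core vertex belongs to that copy of $G$. Only two edges of $G$ leave the core, one to $s$ and one to $s'$. So $\tau$ uses both, and it covers the core in a single pass.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:array}]
Put $\eta=1/(2|Z|)$ and $\xi=\eta/(32|Z|)$. In $Z$, all edges of a ring have the same length. In each ring of each copy of $G$, slide $u^j_0$ toward $v^j_0$ until $u^j_0v^j_1$ is longer than $u^j_0v^j_0$ by exactly $\eta$. The angle of the ring at $u^j_0$ is obtuse, so the point moves at most $\eta$. Let $Z^*$ be the resulting set. In each copy of $G$ in $Z^*$ we have $\ell(\Phi(y))=\ell_0+\eta|y|$, for a constant $\ell_0$.

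Since $\eta+\xi\le1/|Z|$, a $(\xi,3D)$-copy of $Z^*$ is a $(1/|Z|,3D)$-copy of $Z$. So Lemma \ref{l:follow} gives (a). The vector $\Phi(y)$ has total weight less than $|Z|$, so moving the points by at most $\xi$ changes its length by at most $2\xi|Z|=\eta/16$. This gives (b). The stated bounds on $|Z^*|$, $D$, $\xi$ and $\eta$ follow from their definitions.
\end{proof}

\section{Probability Bounds for Lemma \ref{l:many}}\label{a:prob}
The argument is that of \cite[Observation 3.1]{FP}, with the dependence on the parameters tracked as in \cite{PS}. We use McDiarmid's inequality \cite{McD}: if $U$ is a function of $n$ independent variables, and changing one of them changes $U$ by at most $c$, then $\Pr(U\le\E U-t)\le\exp(-2t^2/(c^2n))$.

The domain of $\YYY_n$ contains at least $n/2^d$ cubes of side $10D$ with disjoint interiors, each of probability $1/n$. In each cube, place a translate of $Z^*$ with one of its points at the center. Call the cube \emph{good} if it contains exactly one point of $\YYY_n$ in the $\xi$-ball about each point of this translate, and no other points. The points in a good cube form a $(\xi,3D)$-copy of $Z^*$.

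Let $z=|Z^*|$, and let $v\ge M^{-C}$ be the fraction of a cube occupied by one $\xi$-ball. These balls are disjoint. For $n\ge2z$, a given cube is therefore good with probability
\[
n(n-1)\cdots(n-z+1)\Bigl(\frac vn\Bigr)^z\Bigl(1-\frac1n\Bigr)^{n-z}\ge\frac14\Bigl(\frac v2\Bigr)^z .
\]
So the number $U$ of good cubes has $\E U\ge p_0n$, where $p_0=e^{-CM^4\log M}$. Moving one point changes $U$ by at most $2$, and hence
\[
\Pr(U\le p_0n/2)\le e^{-p_0^2n/8}.
\]
Lemma \ref{l:many} follows on choosing $C_1$ so that $p\le\min\{p_0^2/8,\,1/(2z)\}$. \qed

\end{document}
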